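\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathbb{A}}
\newcommand{\Mom}{\mathcal{M}}
\newcommand{\wn}[1]{\left\|#1\right\|_w}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}

\begin{document}

\title{Many-body entropies and entanglement from local measurements in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\'enyi entropies and partial-transpose (PT) moments of large quantum systems are in general exponentially costly to measure. For chains obeying approximate factorization conditions, Vermersch \emph{et al.} reduced the cost to a polynomial, leaving higher dimensions open. In this work we give a protocol for $N$ qubits on any graph of bounded degree. It uses random single-qubit measurements and assumes that, once a shallow circuit is undone, connected correlations decay with the extent of their support on a scale $\xi$. We prove that $O(N\delta^{-2}(N/\delta)^{C\xi})$ measurements determine a given integer-order R\'enyi entropy or PT moment to accuracy $\delta$, for a region of any shape. For $\xi\le1$ this scaling is optimal up to the value of $C$. The assumption holds for high-temperature Gibbs states and for finite-depth circuits with unknown gates, mixed inputs and weak local noise. Without gate noise the cost is $\Theta(N/\delta^2)$ in every dimension, whereas earlier bounds for this task were cubic or quartic in $N$ and limited to chains. One further factor of $N$ determines the logarithmic negativities of all bipartitions at once. Given the shallow circuit, the moments can be evaluated in polynomial time on chains and, at small $\xi$, for global entropies on every graph and for straight cuts in two dimensions.
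\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Randomized measurements have made entropies and entanglement accessible on many quantum platforms~\cite{toolbox,shadows}. Single-qubit rotations and readout suffice to obtain subsystem purities~\cite{brydges} and moments of the partially transposed density matrix~\cite{elbenPT}. The difficulty is the size of the region. Without a promise on the state, single-copy purity estimation needs exponentially many runs~\cite{cchl}.

Vermersch, Ljubotina, Cirac, Zoller, Serbyn and Piroli~\cite{source} found a useful promise in one dimension. Under their approximate factorization conditions (AFCs), the purity of a chain is close to a ratio of products of local purities. Their guarantee for relative error $\delta$ uses $O(N^4/\delta^2)$ runs in total for finite-depth quantum-circuit (FDQC) states. For general AFC states it carries a further power of $N/\delta$, with an exponent proportional to the correlation length. The purity AFC was later proved for translation-invariant Gibbs states of chains~\cite{alhambra}. The method has also been extended to fidelities, with a cost $O(4^{2k}N^3)$ for blocks of length $k$, and applied to 96 qubits~\cite{votto}. These results concern chains and come without matching lower bounds. Reference~\cite{source} singles out higher dimensions as an important open problem.

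In this work we treat arbitrary graphs of bounded degree and regions of arbitrary shape. We measure connected correlation functions of up to $O(\ln N)$ qubits and exponentiate them. The key observation is that additive errors in these functions become \emph{relative} errors in every reduced density matrix and every partial transpose. Our promise, the strong clustering condition (SCC), says that the omitted correlations decay on a scale $\xi$. We obtain four results.
\begin{enumerate}
\item Under the SCC, $O(N\delta^{-2}(N/\delta)^{C\xi})$ runs suffice for a R\'enyi entropy of integer order $n\ge2$ or a PT moment. For $\xi\le1$ there is a lower bound of the same form, valid even for collective measurements.
\item For FDQC states with unknown gates and inputs, the cost of estimating the purity is $\Theta(N/\delta^2)$ on every bounded-degree graph. The upper bound covers every subsystem and the higher moments. A small constant rate $p$ of gate noise multiplies it by $(N/\delta)^{O(1/\ln(1/p))}$.
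\item With $N$ times more runs, one data set determines the R\'enyi entropies of order $s>1$ of all $2^N$ subsystems, and the logarithmic negativities of all bipartitions.
\item Under the AFC of Ref.~\cite{source} alone, the exponents given there can be lowered, but their dependence on the correlation length cannot be removed.
\end{enumerate}
These are statements about the number of measurements. We prove polynomial classical running time in the cases listed in Sec.~\ref{sec:time}, and claim it only there.

Our guarantees differ from those of tomography. Shallow-circuit states on lattices can be learned efficiently in trace distance, both when pure~\cite{huangshallow,landau,kim} and when mixed and locally reversible~\cite{hu}. A recent ``cluster tomography'' also assembles a trace-norm approximation of depolarized states from marginals on connected sets~\cite{clustertomo}. As stressed in Ref.~\cite{source}, a polynomially small trace distance does not control an exponentially small purity. For high-temperature Gibbs states, learning each coupling to accuracy $\delta/N$~\cite{hkt} does fix the global R\'enyi entropies, but costs about $N^2/\delta^2$ runs.

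Several of our tools are borrowed. The algebra of connected correlations is standard in statistical mechanics~\cite{ruelle}, and the SCC is a version of the strong cluster property of Ref.~\cite{dis}. We remove bias by the one-step correction of asymptotic statistics~\cite{vaart}. Convergent expansions for known shallow circuits were developed in Refs.~\cite{bgm,mann}. Our post-processing follows algorithmic and linked-cluster expansions~\cite{hpr,kallin}.

The paper proceeds as follows. Section~\ref{sec:setting} fixes the setting, and Sec.~\ref{sec:toy} explains the mechanism, starting from product states. Section~\ref{sec:main} presents the protocol, its guarantees and the states it applies to. Section~\ref{sec:ent} treats mixed-state entanglement, and Sec.~\ref{sec:outlook} lists open problems. Formal statements and proofs are in the appendices.

\section{Setting and randomized measurements}
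\label{sec:setting}

\subsection{Entropies, PT moments and negativity}

We place $N\ge2$ qubits on the vertices of a connected graph $G$ of maximum degree $\Delta$. Given a bipartition $A\cup B$, with $B$ possibly empty, $\Lambda$ denotes either the partial trace over $B$ or the partial transposition on $A$. We write $\|\cdot\|_s$ for the Schatten norms and study
\begin{equation}
\Mom_n(\rho)=\Tr[(\Lambda\rho)^n].
\end{equation}
For the partial trace, $S_n[A]=(1-n)^{-1}\ln\Mom_n$ is the R\'enyi entropy. For the partial transposition, $\Mom_n=p_n$ is the PT moment, and $\mathcal E=\ln\|\rho^{T_A}\|_1$ is the logarithmic negativity~\cite{vidal}.

Throughout, $0<\delta\le1/2$. We say that an estimate $\hat\Mom_n$ has accuracy $\delta$ if
\begin{equation}\label{eq:goal}
|\hat\Mom_n-\Mom_n(\rho)|\le\delta\,\|\Lambda\rho\|_n^n .
\end{equation}
For the partial trace this is a relative error, hence an additive error at most $2\delta$ on $S_n[A]$. It is also a relative error for even PT moments. Odd PT moments can vanish, and for them the right-hand side is at most $\delta\sqrt{p_{n-1}p_{n+1}}$.

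\subsection{Classical shadows}

In each run, every qubit is measured in an independent, uniformly random Pauli basis. If $|s_j\rangle$ is the state observed on qubit $j$ in run $r$, the classical shadow~\cite{shadows} is
\begin{equation}
\rho^{(r)}=\bigotimes_j\big(3|s_j\rangle\langle s_j|-\openone\big),\qquad \E\,\rho^{(r)}=\rho .
\end{equation}
For an operator $O$ supported on a set $Y$, the number $\Tr(O\rho^{(r)})$ depends only on the records in $Y$. Its modulus is at most $3^{|Y|}\|O\|_\infty$.

\subsection{Factorization beyond one dimension}

The purity AFC~\cite{source} requires that, for adjacent intervals $I_1,I_2,I_3$ with $|I_2|\ge k_c$,
\begin{equation}\label{eq:afc}
\left|\frac{\Tr\rho_{I_1I_2}^2\,\Tr\rho_{I_2I_3}^2}{\Tr\rho_{I_1I_2I_3}^2\,\Tr\rho_{I_2}^2}-1\right|\le\alpha_2e^{-|I_2|/\xi_2}.
\end{equation}
A direct extension to two dimensions meets two obstacles. First, blocks of side $\xi_2\ln N$ contain of order $\ln^2N$ qubits, so the known bounds for measuring their purities are superpolynomial.

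Second, factorization fails even for FDQC states. In the cluster state on a ring of $2R$ qubits, the even sites have the reduced state $(\openone+X^{\otimes R})/2^R$. Its proper marginals are maximally mixed, yet its purity is twice that of the maximally mixed state. The ring can be laid along the boundary of a disk $A$ with only the even sites inside, as in Bravyi's example of spurious topological entropy~\cite{zou}. Thus small marginals inside $A$ do not determine $S_2[A]$. Our protocol uses data from both sides of the boundary.

\section{A toy model and a stability bound}
\label{sec:toy}

\subsection{Product states}

Let $\rho=\bigotimes_j\sigma_j$, and suppose that the expectation value of a Pauli matrix $P_j$ is misestimated by $\epsilon$. The reconstructed product state is
\begin{equation}\label{eq:toy}
\rho+\epsilon\,\tfrac12P_j\otimes\Tr_j\rho .
\end{equation}
In every Schatten norm the second term is at most $|\epsilon|$ times the first, however small the purity is. With $M$ runs there are $3N$ such errors, each of order $M^{-1/2}$. Adding their moduli suggests $M\sim N^2/\delta^2$. Since they are centered, and independent between sites, they should in fact add in quadrature, which suggests $M\sim N/\delta^2$. We now extend this picture to correlated states.

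\subsection{Connected correlations}

A \emph{frame} is a unitary circuit $V$ with $\ell$ layers, each made of gates on disjoint edges or vertices of $G$. The case $\ell=0$ means $V=\openone$. The frame is used only in post-processing. For a Pauli string $P$, let $|P|$ be the size of its support and set $\tilde P=VPV^\dagger$.

Let $\Alg$ be the commutative algebra with one basis element $t^P$ per Pauli string, and product
\begin{equation}
t^Pt^Q=\begin{cases}t^{P\otimes Q}&\text{if }\supp P\cap\supp Q=\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}
The identity string is the unit. Elements without constant term are nilpotent, so the series for $e^a$, $\ln(1+a)$ and $(1+a)^{-1}$ terminate for such $a$. The map
\begin{equation}
z(O)=\sum_P\Tr(O\tilde P)\,t^P
\end{equation}
is a linear bijection from operators to $\Alg$. The connected correlations $\kappa(P)$ of $\rho$ are defined by
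\begin{equation}
K=\ln z(\rho)=\sum_{P\neq\openone}\kappa(P)\,t^P .
\end{equation}
For example, $\kappa(X_1Z_2)=\langle\tilde X_1\tilde Z_2\rangle-\langle\tilde X_1\rangle\langle\tilde Z_2\rangle$. We use the submultiplicative norm
\begin{equation}
\Big\|\sum_Pa_Pt^P\Big\|_w=\sum_P|a_P|\,w^{|P|},\qquad
w=\begin{cases}1,&\ell=0,\\4^{2^\ell},&\ell\ge1.\end{cases}
\end{equation}

Let $\hat K$ be any estimate of $K$, and define $\hat\rho$ by $z(\hat\rho)=e^{\hat K}$. In Appendix~\ref{app:stab} we prove that
\begin{equation}\label{eq:stab}
\|\Lambda\hat\rho-\Lambda\rho\|_s\le\big(e^{\|\hat K-K\|_w}-1\big)\,\|\Lambda\rho\|_s
\end{equation}
for every state $\rho$, every $\Lambda$ and every $1\le s\le\infty$. This generalizes the observation made after Eq.~\eqref{eq:toy}. It contains no factor of the Hilbert-space dimension and no condition on the shape of $A$.

\section{Strongly clustering states}
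\label{sec:main}

\subsection{The strong clustering condition}

Let $\tau(P)$ be the smallest size of a connected vertex set containing $\supp P$, with $\tau(\openone)=0$. We say that $\rho$ satisfies the SCC in the frame $V$, with parameters $\alpha\ge1$ and $\xi>0$, if for every vertex $x$
\begin{equation}\label{eq:scc}
\sum_{P:\ x\in\supp P,\ |P|\ge2}|\kappa(P)|\,w^{|P|}\,e^{\tau(P)/\xi}\le\alpha .
\end{equation}
Only upper bounds on $\alpha$ and $\xi$ need to be known. The decay is in a number of vertices, not in a diameter. This matters because a vertex belongs to at most $(e\Delta)^k$ connected sets of size $k$~\cite{borgs}. Truncating at $\tau=O(\ln N)$ therefore leaves polynomially many terms in any dimension.

\subsection{The estimation protocol}

The inputs are $V$, $\alpha$, $\xi$, $n$ and $\delta$.
\begin{enumerate}
\item Set $m=\lceil\xi\ln(8n\alpha N/\delta)\rceil$. Let $T$ be the linear map on $\Alg$ that deletes all terms with $\tau(P)>m$.
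\item Collect two independent batches of $M$ shadows. Let $z_1$ and $z_2$ be the averages of $z(\rho^{(r)})$ over the two batches.
\item Compute
\begin{equation}\label{eq:Khat}
\hat K=T\big[\ln z_1+z_1^{-1}z_2-1\big].
\end{equation}
\item Define $\hat\rho$ by $z(\hat\rho)=e^{\hat K}$ and output $\hat\Mom_n=\Mom_n(\hat\rho)$.
\end{enumerate}
Step 3 involves only coefficients with $\tau\le m$ and takes polynomial time. It is the linearization of $\ln z_2$ around $z_1$. The operator $\hat\rho$ is Hermitian with unit trace, and need not be positive.

In Appendix~\ref{app:stat} we prove that Eq.~\eqref{eq:goal} holds with probability at least $0.9$ for
\begin{equation}\label{eq:main}
M=O\!\left(\frac N{\delta^2}\Big(\frac N\delta\Big)^{C\xi}\right).
\end{equation}
Here $C$ depends only on $\Delta$, $\ell$ and $\alpha$, while the prefactor also depends on $n$ and $\xi$. Taking medians over $O(\ln(J/\epsilon))$ repetitions gives $J$ moments with failure probability $\epsilon$. We also prove that, with $N$ times as many runs, with probability at least $0.9$,
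\begin{equation}\label{eq:all}
\|\Lambda\hat\rho-\Lambda\rho\|_s\le\delta\,\|\Lambda\rho\|_s\qquad\text{for all $\Lambda$ and all $1\le s\le\infty$.}
\end{equation}
Since $S_s[A]=\frac s{1-s}\ln\|\rho_A\|_s$, Eq.~\eqref{eq:all} fixes the R\'enyi entropy of every subsystem and every real order $s>1$ to within $2\delta s/(s-1)$.

\subsection{Finite-depth circuits with and without noise}

A \emph{noisy circuit state} of depth $\ell\ge1$ and noise rate $p$ is a state
\begin{equation}\label{eq:circuit}
\rho=\mathcal G_\ell\circ\dots\circ\mathcal G_1\Big(\bigotimes_j\sigma_j\Big).
\end{equation}
The $\sigma_j$ are arbitrary single-qubit density matrices. Each layer consists of channels on disjoint edges or vertices, and each channel is within diamond-norm distance $p$ of a unitary gate. These gates form the ideal circuit $U$. The noise may be coherent, nonunital and different at every gate. For $p=0$ on a chain, these are the FDQC states of Ref.~\cite{source}.

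In Appendix~\ref{app:scc} we show that, for $p$ below a constant, the SCC holds in \emph{any} depth-$\ell$ frame that approximately generates the small marginals of $\rho$ from a product state. If the ideal circuit is known, $V=U$ works. Otherwise a frame can be fitted to a preliminary batch of shadows. With no knowledge of the gates, inputs or noise channels, accuracy $\delta$ is then reached with
\begin{equation}\label{eq:circuitM}
M=O\!\left(\frac N{\delta^2}\Big(\frac N\delta\Big)^{C/\ln(1/p)}\right),\qquad\text{and}\qquad M=O\!\left(\frac N{\delta^2}\right)\ \text{ if }p=0 .
\end{equation}
No gap or nondegeneracy of the spectra of the $\sigma_j$ is needed.

\subsection{Gibbs states at high temperature}

Let $H=\sum_Xh_X$, where $X$ runs over connected sets of at most $k_0$ vertices and $\|h_X\|_\infty\le1$. The terms need not commute or be translation invariant. For $\beta$ below a constant, the state $e^{-\beta H}/\Tr e^{-\beta H}$ satisfies the SCC with $V=\openone$, $\alpha=1$ and $\xi=O(1/\ln(1/\beta))$; see Appendix~\ref{app:scc}. Equations~\eqref{eq:main} and~\eqref{eq:all} thus apply without knowledge of $H$.

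\subsection{Optimality and comparison with the AFCs}

In Appendix~\ref{app:lower} we prove that, for $\xi\le1$ and $\delta\ge e^{-N}$, estimating the global entropy $S_2$ to within $\delta$ under the SCC requires
\begin{equation}\label{eq:lower}
M=\Omega\!\left(\frac N{\delta^2}\Big(\frac N\delta\Big)^{\xi/100}\right)
\end{equation}
copies, already on a chain and whatever measurements are used. The optimal cost in this range is therefore $N\delta^{-2}(N/\delta)^{\Theta(\xi)}$. Product states alone require $\Omega(N/\delta^2)$ copies, so Eq.~\eqref{eq:circuitM} is tight at $p=0$.

The hard instances also satisfy Eq.~\eqref{eq:afc} with $\xi_2=\xi$. Hence no protocol based on the AFC can have linear cost at a fixed $\xi_2>0$. The bound of Ref.~\cite{source} can nevertheless be improved under its own hypothesis. Sliding windows and shared data give a total of
\begin{equation}\label{eq:afcM}
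O\big((N/\delta)^{2+2\xi_2\ln2}+(N/\delta)^{1+3\xi_2\ln2}\big)
\end{equation}
runs. The total in Ref.~\cite{source} is at least of order $N^4\delta^{-2}(N/\delta)^{4\xi_2\ln2}$, up to logarithms.

\subsection{Classical post-processing}
\label{sec:time}

The estimate $\hat\rho$ has a description of polynomial size, but its moments must still be evaluated. Given the frame, Appendix~\ref{app:time} does this with $\mathrm{poly}(N/\delta)$ arithmetic operations in three cases. Here $\xi_*>0$ is a constant depending on $\Delta,\ell,\alpha,n$.
\begin{enumerate}
\item[(i)] $G$ is a chain, and $A$ and $\xi$ are arbitrary.
\item[(ii)] $G$ is arbitrary, $\xi\le\xi_*$, and no gate of $V$ acts on both $A$ and $B$. This covers global entropies of weakly noisy circuits, and all bipartitions of sufficiently hot Gibbs states.
\item[(iii)] $G$ is a rectangle of the square lattice, $\xi\le\xi_*$, the cut is parallel to an axis, and the larger data set of Eq.~\eqref{eq:all} is used.
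\end{enumerate}
On a chain, an unknown frame is also found in polynomial time. On other graphs, if the ideal circuit is unknown, we only have an exhaustive search.

Some restriction on the cut is to be expected. Under a cryptographic assumption, the von Neumann entropy across a general cut of a known two-dimensional constant-depth circuit cannot be estimated in polynomial time~\cite{gheorghiu}.

\section{Negativity and entanglement tests}
\label{sec:ent}

Reconstructing the logarithmic negativity from PT moments takes exponentially many of them. For this reason Ref.~\cite{source} relies on low-order tests, which it proves effective for circuit states with entropy of order up to $N^{2/3}$. The case $s=1$ of Eq.~\eqref{eq:all} gives the negativity itself:
\begin{equation}
\big|\ln\|\hat\rho^{T_A}\|_1-\mathcal E\big|\le2\delta\qquad\text{for all }A .
\end{equation}
This holds also at extensive entropy. For FDQC states it costs $O(N^2/\delta^2)$ runs. We do not claim an efficient algorithm for evaluating the trace norm.

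The moment tests remain available at the lower cost~\eqref{eq:main}. If $\rho^{T_A}\ge0$, then $p_np_{n-2}\ge p_{n-1}^2$~\cite{elbenPT,yu}, and Eq.~\eqref{eq:goal} is a relative error for every $n$. Whenever the three estimates have accuracy $\delta$, the inequality
\begin{equation}
\hat p_n\,\hat p_{n-2}<\Big(\frac{1-\delta}{1+\delta}\Big)^2\hat p_{n-1}^2
\end{equation}
therefore certifies entanglement between $A$ and $B$, in any dimension. On chains, Ref.~\cite{source} obtains the normalized moments $p_n/(\Tr\rho_A^n\Tr\rho_B^n)$ at a cost independent of $N$. We do not improve that step, but the test also needs the normalizing factors.

\section{Outlook}
\label{sec:outlook}

We have shown that connected correlations of small sets determine the entropies and entanglement of strongly clustering states on any bounded-degree graph. For noiseless shallow circuits the number of measurements is linear in $N$, which is optimal.

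Three questions remain open. The first is whether a frame can be found in polynomial time on higher-dimensional lattices, perhaps by adapting Refs.~\cite{landau,kim,hu}. The second is whether circuits with a constant noise rate admit a strictly linear cost. Our lower bound~\eqref{eq:lower} concerns the larger class of all SCC states. The third concerns low temperatures. We do not claim that the AFC implies the SCC, and for cold chains our only guarantee is Eq.~\eqref{eq:afcM}.

Finally, some promise is unavoidable. For $q=2^{-N/4}$, the state $(1-q)\openone/2^N+q|0\rangle\langle0|^{\otimes N}$ has $S_2\le\frac N2\ln2$. Yet distinguishing it from the maximally mixed state takes $\Omega(2^{N/4})$ copies.

\appendix

\section{Proof of the stability bound}
\label{app:stab}

For $a\in\Alg$, define the operator $a\cdot O$ by $z(a\cdot O)=a\,z(O)$. Comparing Pauli coefficients gives
\begin{equation}\label{eq:action}
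t^P\cdot O=V\Big[\frac P{2^{|P|}}\otimes\Tr_{\supp P}(V^\dagger OV)\Big]V^\dagger=\tilde P\;\E_Q\big[\tilde QO\tilde Q\big],
\end{equation}
where $Q$ is uniform over the $4^{|P|}$ Pauli strings supported within $\supp P$.

\begin{lem}\label{lem:rel}
For every state $\rho$, every $a\in\Alg$, every $\Lambda$ and $1\le s\le\infty$,
\begin{equation}
\|\Lambda(a\cdot\rho)\|_s\le\wn a\,\|\Lambda\rho\|_s .
\end{equation}
\end{lem}

\begin{proof}
By the triangle inequality it suffices to take $a=t^P$.

Let first $\ell=0$. By Eq.~\eqref{eq:action}, the action of $t^P$ is an average of left and right multiplications by unitaries, so it does not increase $\|\cdot\|_s$. It commutes with partial transposition up to a sign. Moreover, $\Tr_B(t^P\cdot\rho)$ equals $t^P\cdot\rho_A$ if $\supp P\subseteq A$, and vanishes otherwise. This proves the claim with $w=1$.

For $\ell\ge1$, let $Y$ be the forward light cone of $\supp P$, so that $|Y|\le2^\ell|P|$. It suffices to prove the bound with the factor $4^{|Y|}$.

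\emph{Partial transposition.} Equation~\eqref{eq:action} is an average of terms $u\rho u'$, with $u$ and $u'$ unitary on $Y$. By the Cauchy--Schwarz inequality, the moduli of the Pauli coefficients of each sum to at most $2^{|Y|}$. For Pauli strings $R$ and $R'$,
\begin{equation}
(R\rho R')^{T_A}=(R_A'^{\,T}\otimes R_B)\,\rho^{T_A}\,(R_A^T\otimes R'_B),
\end{equation}
which has the same singular values as $\rho^{T_A}$. The claim follows.

\emph{Partial trace.} The state $\rho'=\E_Q[\tilde Q\rho\tilde Q]$ commutes with $\tilde P$. Hence $O=t^P\cdot\rho$ obeys $-\rho'\le O\le\rho'$, and so $-\rho'_A\le O_A\le\rho'_A$. In an eigenbasis of $O_A$, the modulus of each eigenvalue is at most the corresponding diagonal entry of $\rho'_A$. Thus $\|O_A\|_s\le\|\rho'_A\|_s$.

Let $\mathcal T$ be the average of conjugations by all Pauli strings on $Y\cap A$. Keeping only the identity string gives $\rho'_A\le4^{|Y|}\mathcal T(\rho'_A)$. The states $\rho$ and $\rho'$ agree outside $Y$, so $\mathcal T(\rho'_A)=\mathcal T(\rho_A)$. Finally, $\|\mathcal T(\rho_A)\|_s\le\|\rho_A\|_s$.
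\end{proof}

Since $\hat\rho=e^{\hat K-K}\cdot\rho$, Eq.~\eqref{eq:stab} follows by taking $a=e^{\hat K-K}-1$. H\"older's inequality also gives
\begin{equation}\label{eq:holder}
\Big|\Tr\prod_{i=1}^n\Lambda(a_i\cdot\rho)\Big|\le\|\Lambda\rho\|_n^n\prod_{i=1}^n\wn{a_i}.
\end{equation}

\section{Statistical errors under the SCC}
\label{app:stat}

We assume the SCC and write $z=z(\rho)$. The letter $c$ denotes a constant that depends only on $\Delta,\ell,\alpha$ and may grow from one formula to the next. Since $m\ge1$, constant factors can be absorbed into $c^m$.

For $a\in\Alg$, let $a|_X$ be the part supported within $X$. Restriction is an algebra homomorphism. Let $\mathcal C$ be the family of connected sets of at most $m$ vertices, and $\mathcal Q$ the set of strings $Q\ne\openone$ with $\tau(Q)\le m$. Each vertex belongs to at most $c^m$ sets in $\mathcal C$ and to the supports of at most $c^m$ strings in $\mathcal Q$. Single-site correlations have modulus at most one, so for every $a$ and every vertex set $X$,
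\begin{equation}\label{eq:basic}
\wn{Ta}\le\sum_{X'\in\mathcal C}\wn{a|_{X'}},\qquad
\wn{K|_X}\le(\alpha+3w)|X|,\qquad
\wn{z^{\pm1}|_X}\le c^{|X|}.
\end{equation}
For one run and $Q\in\mathcal Q$, the error $\zeta_Q=\Tr[(\rho^{(r)}-\rho)\tilde Q]$ is centered and satisfies $|\zeta_Q|\le c^m$. The next lemma saves one factor of $N$ over the trivial bound on its joint moments.

\begin{lem}\label{lem:mom}
For all $k\ge2$,
\begin{equation}
s_k:=\sum_{Q_1,\dots,Q_k\in\mathcal Q}\big|\E[\zeta_{Q_1}\cdots\zeta_{Q_k}]\big|\le c^{mk}N^{k-1}.
\end{equation}
\end{lem}

\begin{proof}
There are at most $(c^mN)^{k-1}$ choices of $Q_2,\dots,Q_k$. Fix one and put $W=\zeta_{Q_2}\cdots\zeta_{Q_k}$. It suffices to prove $\sum_Q|\E[\zeta_QW]|\le c^{mk}$.

The variable $W$ is bounded by $c^{mk}$. It depends only on the records in the forward light cone $Y_0$ of the supports of $Q_2,\dots,Q_k$. Let $Y$ be the backward light cone of $Y_0$, so that $|Y|\le4^\ell mk$. At most $c^m|Y|$ strings $Q$ meet $Y$, and together they contribute at most $c^{mk}$.

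Now let $X=\supp Q$ be disjoint from $Y$, so that $\tilde Q$ acts outside $Y_0$. Let $\hat W$ be the sum of the POVM elements of the records on $Y_0$, each weighted by the value of $W$. Then $\|\hat W\|_\infty\le c^{mk}$. Because the measurement is a product over qubits,
\begin{equation}
\E[\zeta_QW]=\Tr(\rho\tilde Q\hat W)-\Tr(\rho\tilde Q)\Tr(\rho\hat W).
\end{equation}
The operator $V^\dagger\hat WV$ is supported on $Y$, and its Pauli coefficients are bounded by $\|\hat W\|_\infty$. Set $K_\times=K|_{X\cup Y}-K|_X-K|_Y$. Using Eq.~\eqref{eq:basic},
\begin{equation}
|\E[\zeta_QW]|\le c^{mk}\wn{z|_{X\cup Y}-z|_X\,z|_Y}
=c^{mk}\wn{z|_X\,z|_Y\,(e^{K_\times}-1)}\le c^{mk}\wn{K_\times}.
\end{equation}
A string $P$ in $K_\times$ meets $Y$ and has a vertex outside $Y$. Every such vertex must lie in $\supp Q$, so a given $P$ occurs for at most $c^m$ strings $Q$. The SCC then gives $\sum_Q\wn{K_\times}\le c^m\alpha|Y|$, which completes the proof.
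\end{proof}

\begin{thm}\label{th:main}
There is a constant $c_0=c_0(\Delta,\ell,\alpha)$ with the following property. Let $\rho$ satisfy the SCC, let $n\ge1$ be an integer, and set $m=\lceil\xi\ln(8n\alpha N/\delta)\rceil$.
\begin{enumerate}
\item[(a)] If $M\ge n^2c_0^mN/\delta^2$, then for each $\Lambda$, Eq.~\eqref{eq:goal} holds with probability at least $0.9$.
\item[(b)] If $M\ge n^2c_0^mN^2/\delta^2$, then with probability at least $0.9$ we have $\|\hat K-K\|_w\le\delta/(2n)$, and hence Eq.~\eqref{eq:all}.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{First batch.} Put $u=z^{-1}(z_1-z)$. For $X\in\mathcal C$, each nonconstant coefficient of $(z_1-z)|_X$ is an average of $M$ independent copies of some $\zeta_Q$. By Eq.~\eqref{eq:basic}, $\E\wn{u|_X}^2\le c^m/M$. By Markov's inequality, with probability at least $0.99$,
\begin{equation}\label{eq:good}
\sum_{X\in\mathcal C}\wn{u|_X}^2\le\frac{c^mN}M\le\frac\delta{16n},
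\end{equation}
provided $c_0$ is large enough. We condition on a first batch satisfying Eq.~\eqref{eq:good}. Then $\wn{u|_X}\le1/2$ and $\wn{z_1^{-1}|_X}\le c^m$ for all $X\in\mathcal C$.

Since $z_1=z(1+u)$, Eq.~\eqref{eq:Khat} gives $\hat K-K=b+f$, with
\begin{align}
b&=T\big[\ln(1+u)+(1+u)^{-1}-1\big]-(K-TK),\\
f&=T\big[z_1^{-1}(z_2-z)\big]=\sum_{Q\in\mathcal Q}\bar\zeta_Q\,g_Q .
\end{align}
Here $\bar\zeta_Q$ is the average of $\zeta_Q$ over the second batch, and $g_Q=T[z_1^{-1}t^Q]$. Only sets containing $\supp Q$ contribute to $g_Q$ in Eq.~\eqref{eq:basic}, so $\theta:=\max_Q\wn{g_Q}\le c^m$.

The bracket in $b$ equals $\sum_{k\ge2}(-1)^k(1-1/k)u^k$. Its restriction to $X\in\mathcal C$ has norm at most $2\wn{u|_X}^2$. The SCC gives $\wn{K-TK}\le\alpha Ne^{-m/\xi}\le\delta/(8n)$. Therefore
\begin{equation}\label{eq:bias}
\wn b\le\frac\delta{4n}.
\end{equation}

\emph{Part (b).} We have $\E\wn f\le\theta\sum_Q\E|\bar\zeta_Q|\le c^mN/\sqrt M$. For large $c_0$, Markov's inequality gives $\wn f\le\delta/(4n)$ with probability at least $0.95$. The claim follows from Eqs.~\eqref{eq:bias} and~\eqref{eq:stab}.

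\emph{Part (a).} Consider the real polynomial in $y=(y_Q)_{Q\in\mathcal Q}$ given by
\begin{equation}
F(y)=\|\Lambda\rho\|_n^{-n}\;\Mom_n\big(e^{b+\sum_Qy_Qg_Q}\cdot\rho\big).
\end{equation}
The normalized output of the protocol is $F(\bar\zeta)$. Writing $e^b=1+(e^b-1)$ in each of the $n$ factors and using Eq.~\eqref{eq:holder},
\begin{equation}\label{eq:F0}
\big|F(0)-\|\Lambda\rho\|_n^{-n}\Mom_n(\rho)\big|\le e^{n\wn b}-1\le\delta/2 .
\end{equation}

Each derivative $\partial/\partial y_Q$ inserts $g_Q$ into one of the $n$ factors. By Eq.~\eqref{eq:holder}, every partial derivative of $F$ of order $k$ at the origin has modulus at most $e^{n\wn b}(n\theta)^k$. By the Leibniz rule and $e^{2n\wn b}\le2$, those of $(F-F(0))^2$ have modulus at most $2(2n\theta)^k$. Taylor expansion yields
\begin{equation}
\E\big[(F(\bar\zeta)-F(0))^2\big]\le2\sum_{k\ge1}\frac{(2n\theta)^k}{k!}\sum_{Q_1,\dots,Q_k}\big|\E[\bar\zeta_{Q_1}\cdots\bar\zeta_{Q_k}]\big|.
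\end{equation}
The runs are independent, so the inner sum is at most
\begin{equation}
M^{-k}\sum_{k_1+\dots+k_M=k}\frac{k!}{k_1!\cdots k_M!}\prod_{r=1}^Ms_{k_r},\qquad s_0=1,\quad s_1=0 .
\end{equation}
By Lemma~\ref{lem:mom}, $(2n\theta/M)^ks_k\le v^k/N$ for $k\ge2$, where $v=nc^mN/M\le1$. Hence
\begin{equation}
\E\big[(F(\bar\zeta)-F(0))^2\big]\le2\Big[\Big(1+\frac1N\sum_{k\ge2}\frac{v^k}{k!}\Big)^M-1\Big]\le2\big(e^{Mv^2/N}-1\big).
\end{equation}
Since $Mv^2/N=n^2c^{2m}N/M$, the right-hand side is at most $\delta^2/100$ for large $c_0$. Thus $|F(\bar\zeta)-F(0)|\le\delta/2$ with probability at least $0.96$. Together with Eq.~\eqref{eq:F0}, this proves (a).
\end{proof}

Equation~\eqref{eq:main} follows with $C=\ln c_0$.

\section{The SCC for circuits and Gibbs states}
\label{app:scc}

\subsection{Cluster expansion}

Consider a graph of maximum degree $D\ge1$. A \emph{polymer} $\gamma$ is a nonempty connected vertex set, and two polymers are compatible if their union is disconnected. Given weights $a_\gamma$, let $Z$ be the sum of $\prod_\gamma a_\gamma$ over all families of pairwise compatible polymers. The Mayer series is
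\begin{equation}\label{eq:mayer}
\ln Z=\sum_\Gamma\varphi(\Gamma)\prod_{\gamma\in\Gamma}a_\gamma .
\end{equation}
Here $\Gamma$ runs over \emph{clusters}, that is, tuples of polymers with connected union $\bar\Gamma$, and the $\varphi(\Gamma)$ are the real Ursell coefficients. We write $|\Gamma|=\sum_{\gamma\in\Gamma}|\gamma|$.

We use the Koteck\'y--Preiss criterion~\cite{kp} in the following form, which follows from Theorem 5.4 of Ref.~\cite{fv}. Suppose that, for every $\gamma'$, the sum of $|a_\gamma|e^{|\gamma|}$ over the polymers incompatible with $\gamma'$ is at most $|\gamma'|$. Then, for every vertex $x$,
\begin{equation}
\sum_{\Gamma:\,x\in\bar\Gamma}|\varphi(\Gamma)|\prod_{\gamma\in\Gamma}|a_\gamma|\le\sum_{\gamma\ni x}|a_\gamma|e^{|\gamma|}.
\end{equation}

\begin{lem}\label{lem:kp}
Let $\eta_0=1/[e^2D(D+2)]$. Suppose that the weights lie in a commutative Banach algebra and obey $\|a_\gamma\|\le\eta^{|\gamma|}$ with $0<\eta\le\eta_0$. Then the series~\eqref{eq:mayer} converges absolutely, its exponential is $Z$, and for every $x$
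\begin{equation}
\sum_{\Gamma:\,x\in\bar\Gamma}|\varphi(\Gamma)|\,(\eta_0/\eta)^{|\Gamma|}\prod_{\gamma\in\Gamma}\|a_\gamma\|\le1 .
\end{equation}
\end{lem}

\begin{proof}
We have $\sum_{\gamma\ni x}(e\eta_0)^{|\gamma|}\le\sum_{k\ge1}(e^2D\eta_0)^k=1/(D+1)$. A polymer incompatible with $\gamma'$ contains one of at most $(D+1)|\gamma'|$ vertices. The criterion thus applies to the scalar weights $\eta_0^{|\gamma|}$ and gives the bound. By absolute convergence, the identity of formal power series holds in the algebra.
\end{proof}

\subsection{Noisy circuit states}

In this subsection, constants $C$ depend only on $\Delta$ and $\ell$, and in Theorem~\ref{th:circuit} also on $n$.

\begin{lem}\label{lem:frame}
There is an $\epsilon_0>0$ such that the following holds for $0<\epsilon\le\epsilon_0$. Let $\rho$ be of the form~\eqref{eq:circuit} with $p\le\epsilon$. Let $V$ be a depth-$\ell$ frame and $\nu=\bigotimes_j\nu_j$ a product state. Suppose that the marginals of $\rho$ and $V\nu V^\dagger$ on every ball of radius $5\ell$ differ by at most $\epsilon$ in trace norm. Then $\rho$ satisfies the SCC in the frame $V$, with $\alpha=1$ and $\xi=C/\ln(1/\epsilon)$.
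\end{lem}

\begin{proof}
Put $\omega=V^\dagger\rho V$, $W=V^\dagger U$, $\sigma=\bigotimes_j\sigma_j$ and $\chi=W\sigma W^\dagger$. Thus $\chi$ is the noiseless version of $\omega$.

\emph{Step 1: an extension with nearly pure sites.} Give each qubit a partner, and write $\kket O=(O\otimes\openone)\sum_i|i\rangle|i\rangle$. Then
\begin{equation}
\kket{\sqrt\chi}=(W\otimes W^*)\bigotimes_j\kket{\sqrt{\sigma_j}} .
\end{equation}
Let $\Phi$ be the state obtained when $U$ is replaced by the noisy circuit in the first tensor factor only. It is an extension of $\omega$, prepared from a product state in depth $2\ell$. Hence its marginals on sets of doubled sites at mutual distances larger than $4\ell$ factorize.

Let $\Pi_j$ project onto $\kket{\sqrt{\nu_j}}$, and let $\Pi_j^\perp=\openone-\Pi_j$. We claim that
\begin{equation}\label{eq:q}
\Tr(\Phi\,\Pi_j^\perp)\le q:=C\epsilon .
\end{equation}
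Only boundedly many gates lie in the past of site $j$. Up to an error $Cp$, we may therefore replace $\Phi$ by $\kket{\sqrt\chi}$.

Let $J$ and $X$ be the balls of radii $2\ell$ and $4\ell$ around $j$, and write $\mathcal B_Y$ for the algebra of operators on $Y$. The full matrix algebra $\mathcal N=W\mathcal B_JW^\dagger$ satisfies $\mathcal B_j\subseteq\mathcal N\subseteq\mathcal B_X$. The state $\chi$ factorizes between $\mathcal N$ and its commutant. So both $\chi$ and $\chi_X$ are tensor products of $\sigma_J$, on the factor defined by $\mathcal N$, with some other state. For $O,O'\in\mathcal B_j$ this implies
\begin{equation}
\Tr\big(\sqrt\chi\,O\sqrt\chi\,O'\big)=\Tr\big(\sqrt{\chi_X}\,O\sqrt{\chi_X}\,O'\big).
\end{equation}
In other words, $\kket{\sqrt\chi}$ and $\kket{\sqrt{\chi_X}}$ have the same marginal on the doubled site $j$. Since $\Pi_j^\perp$ annihilates $\kket{\sqrt{\nu_X}}$,
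\begin{equation}
\big\|\Pi_j^\perp\kket{\sqrt{\chi_X}}\big\|^2\le\|\sqrt{\chi_X}-\sqrt{\nu_X}\|_2^2\le\|\chi_X-\nu_X\|_1 ,
\end{equation}
where the last step is the Powers--St\o rmer inequality~\cite{ps}. Finally, $\|\chi_X-\omega_X\|_1\le Cp$, and $\|\omega_X-\nu_X\|_1\le\epsilon$ by hypothesis. This proves Eq.~\eqref{eq:q}.

\emph{Step 2: centered moments.} Let $G'$ join all vertices at distance at most $4\ell$, and let $D$ be its maximum degree. Any set $Y$ contains at least $|Y|/(D+1)$ vertices that are pairwise nonadjacent in $G'$. With $\Pi_Y^\perp=\prod_{j\in Y}\Pi_j^\perp$ and $q\le1$, we obtain $\Tr(\Phi\,\Pi_Y^\perp)\le q^{|Y|/(D+1)}$.

For a string $P$ with support $\gamma$, put $O_j=P_j-\Tr(\nu_jP_j)$. Then $\|O_j\|_\infty\le2$ and $\Pi_jO_j\Pi_j=0$, so that $O_j=\Pi_j^\perp O_j+\Pi_jO_j\Pi_j^\perp$. Expanding the product and applying the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:centered}
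\Big|\Tr\Big(\omega\prod_{j\in\gamma}O_j\Big)\Big|\le2^{|\gamma|}\sum_{Y\subseteq\gamma}\sqrt{\Tr(\Phi\,\Pi_Y^\perp)\Tr(\Phi\,\Pi_{\gamma\setminus Y}^\perp)}\le\big(4q^{1/(2D+2)}\big)^{|\gamma|}.
\end{equation}

\emph{Step 3: connected correlations.} Any two generators of $\Alg$ at the same site have product zero. It follows that
\begin{equation}
z(\rho)=z(V\nu V^\dagger)\,Z,\qquad Z=\sum_Pt^P\,\Tr\Big(\omega\prod_{j\in\supp P}O_j\Big).
\end{equation}
The logarithm of the first factor contains only single-site terms. The expectation values in $Z$ factorize over the $G'$-components of $\supp P$. Thus $Z$ is a polymer partition function on $G'$, with $a_\gamma$ the sum of its terms of support $\gamma$. By Eq.~\eqref{eq:centered}, $\wn{a_\gamma}\le\eta^{|\gamma|}$ with $\eta=12wq^{1/(2D+2)}$.

A cluster $\Gamma$ contributes only to strings with support $\bar\Gamma$, and these have $\tau(P)\le4\ell|\Gamma|$. Lemma~\ref{lem:kp} gives the SCC with $\alpha=1$ and $\xi=4\ell/\ln(\eta_0/\eta)$. This is at most $C/\ln(1/\epsilon)$ if $\epsilon_0$ is small enough.
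\end{proof}

\begin{thm}\label{th:circuit}
For all $\Delta,\ell,n$ there are $p_c>0$ and $C$ such that the following holds. Let $\rho$ be an unknown state of the form~\eqref{eq:circuit}, with a known bound $p\le p_c$ on its noise rate. Then $CN\delta^{-2}(N/\delta)^{C/\ln(1/p)}$ runs suffice to achieve Eq.~\eqref{eq:goal} for a given $\Lambda$ with probability at least $0.8$. The last factor equals one for $p=0$. With $N$ times as many runs, Eq.~\eqref{eq:all} holds with the same probability.
\end{thm}

\begin{proof}
Set $\epsilon=\max\{p,\,p_c(\delta/N)^{1/4}\}$. By Hoeffding's inequality, $O(\epsilon^{-2}\ln N)=O(N/\delta^2)$ runs give all marginals on balls of radius $5\ell$ to within $\epsilon$, with probability at least $0.99$.

Discretize gates and single-qubit states with resolution $\epsilon$. Search for a pair $(V,\nu)$ such that the marginals of $V\nu V^\dagger$ are within $C\epsilon$ of the estimates. Rounding $(U,\sigma)$ shows that one exists. On a chain each constraint involves a bounded window, so dynamic programming finds a solution in polynomial time, as in Ref.~\cite{huangshallow}.

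For small $p_c$, Lemma~\ref{lem:frame} gives the SCC with $\xi=C/\ln(1/\epsilon)$ for any solution. If $\epsilon=p$, then $m\le C+C\ln(N/\delta)/\ln(1/p)$. Otherwise $\ln(1/\epsilon)\ge\frac14\ln(N/\delta)$, and $m\le C$. Now apply Theorem~\ref{th:main} to fresh runs.
\end{proof}

\subsection{Gibbs states}

\begin{lem}
For $\beta$ below a constant depending on $\Delta$ and $k_0$, the Gibbs state satisfies the SCC with $V=\openone$, $\alpha=1$ and $\xi=O(1/\ln(1/\beta))$.
\end{lem}

\begin{proof}
For a polymer $\gamma$ of $G$, let $O_\gamma$ be the sum of the terms $(-\beta)^kh_{X_1}\cdots h_{X_k}/k!$ with $\bigcup_iX_i=\gamma$. Operators with disjoint supports commute, so $e^{-\beta H}$ is the sum of $\prod_\gamma O_\gamma$ over compatible families.

Let $g$ bound the number of terms of $H$ at a vertex. At most $g|\gamma|$ terms lie within $\gamma$, and covering $\gamma$ takes at least $|\gamma|/k_0$ distinct ones. For $e^\beta\le2$, summing over their multiplicities gives $\|O_\gamma\|_\infty\le2^{g|\gamma|}(e^\beta-1)^{|\gamma|/k_0}$.

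It follows that $z(2^{-N}e^{-\beta H})$ is a polymer partition function with weights $a_\gamma=z(2^{-N}O_\gamma)$. They satisfy $\wn{a_\gamma}\le4^{|\gamma|}\|O_\gamma\|_\infty\le\eta^{|\gamma|}$, where $\eta=2^{g+2}(e^\beta-1)^{1/k_0}$. Normalizing the state changes only the constant term of the logarithm. A cluster contributes only to strings supported within $\bar\Gamma$, which have $\tau(P)\le|\Gamma|$. Lemma~\ref{lem:kp} gives the claim with $\xi=1/\ln(\eta_0/\eta)$.
\end{proof}

\section{Lower bound and states satisfying the AFC}
\label{app:lower}

\begin{thm}
Let $0<\xi\le1$ and $e^{-N}\le\delta\le1/2$, and let $N$ exceed an absolute constant. There are two states of a chain with the following properties.
\begin{enumerate}
\item[(a)] Both satisfy the SCC with parameter $\xi$, $V=\openone$ and $\alpha=1$. Both satisfy Eq.~\eqref{eq:afc} with $\alpha_2=4$ and $\xi_2=\xi$.
\item[(b)] Their global entropies $S_2$ differ by at least $3\delta$.
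\item[(c)] Distinguishing them with probability $2/3$ requires the number of copies in Eq.~\eqref{eq:lower}.
\end{enumerate}
There are also two product states that satisfy (b) and require $\Omega(N/\delta^2)$ copies.
\end{thm}

\begin{proof}
Put $x=N/\delta$ and $k=\max\{1,\lfloor(\xi/3)\ln x\rfloor\}\le N$. Divide the chain into $R=\lfloor N/k\rfloor\ge N/(2k)$ blocks of $k$ sites and a remainder. The first state is $\sigma^{\otimes N}$, with $\sigma=\mathrm{diag}(3/4,1/4)$. In the second, each block is replaced by
\begin{equation}
\nu=(1-\epsilon)\sigma^{\otimes k}+\epsilon|0\rangle\langle0|^{\otimes k},\qquad\epsilon=\frac{36\,\delta}{R\,(6/5)^k}.
\end{equation}
If $k\ge2$, then $k(5/4)^k\le e^{k/\xi}\le x^{1/3}$. For large $N$ this gives
\begin{equation}\label{eq:small}
\epsilon\,(3/2)^ke^{k/\xi}\le72\,x^{-1/3}\le1/2 .
\end{equation}
If $k=1$, then $\epsilon=30\delta/N\le1/2$. The purity of $j$ sites of $\nu$, divided by that of $\sigma^{\otimes j}$, is
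\begin{equation}\label{eq:ratio}
1+2\epsilon(1-\epsilon)\big[(6/5)^j-1\big]+\epsilon^2\big[(8/5)^j-1\big].
\end{equation}

(a) Product states satisfy both conditions, so let $k\ge2$. In $\Alg$ we have $z(\nu)=z(\sigma^{\otimes k})(1+\epsilon v)$, where $v=\prod_j(1+t^{Z_j}/2)-1$ and $\wn v\le(3/2)^k$. By Eq.~\eqref{eq:small}, $\wn{\ln(1+\epsilon v)}\le2\epsilon(3/2)^k\le e^{-k/\xi}$. This proves the SCC.

The ratio in Eq.~\eqref{eq:afc} is a product over blocks. Only a block meeting both $I_1$ and $I_3$ gives a factor different from one. There is at most one such block, and if it exists then $|I_2|<k$. By Eq.~\eqref{eq:small}, the quantity~\eqref{eq:ratio} lies in $[1,1+y]$ with $y=\frac32e^{-k/\xi}$. The left-hand side of Eq.~\eqref{eq:afc} is thus at most $2y+y^2\le4e^{-|I_2|/\xi}$.

(b) For $j=k$, the quantity~\eqref{eq:ratio} is at least $1+\epsilon(6/5)^k/6=1+6\delta/R$, and $6\delta/R\le1$. The entropies therefore differ by at least $R\ln(1+6\delta/R)\ge3\delta$.

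(c) Both states are diagonal, so no measurement distinguishes them better than the computational basis. The relative entropy per block is at most the $\chi^2$ divergence, which equals $\epsilon^2[(4/3)^k-1]$. Pinsker's inequality then requires $MR\epsilon^2(4/3)^k\ge2/9$, that is,
\begin{equation}
M=\Omega\!\left(\frac N{\delta^2}\,\frac{(27/25)^k}k\right)=\Omega\!\left(\frac N{\delta^2}\,1.04^k\right).
\end{equation}
Since $\frac13\ln1.04>\frac1{100}$, Eq.~\eqref{eq:lower} follows. Taking $k=1$ throughout proves the last claim.
\end{proof}

\begin{thm}
If a state of a chain satisfies Eq.~\eqref{eq:afc} with fixed $\alpha_2,\xi_2,k_c$, then the number of runs in Eq.~\eqref{eq:afcM} gives its purity to relative error $\delta$ with probability at least $0.9$.
\end{thm}

\begin{proof}
Write $\mathcal P[i,j]$ for the purity of the interval $[i,j]$, and take $k=\max\{k_c,\lceil\xi_2\ln(8\alpha_2N/\delta)\rceil\}$. If $N\le k+1$, we estimate the purity directly. Otherwise, apply Eq.~\eqref{eq:afc} with $I_1=[1,j-k-1]$, $I_2=[j-k,j-1]$ and $I_3=\{j\}$ for each $j\ge k+2$. This gives
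\begin{equation}
\mathcal P[1,k+1]\prod_{j=k+2}^N\frac{\mathcal P[j-k,j]}{\mathcal P[j-k,j-1]}=\mathcal P[1,N]\prod_j(1+\epsilon_j),\qquad\sum_j|\epsilon_j|\le\frac\delta8 .
\end{equation}
We estimate all factors on the left from the same $M$ shadows. The unbiased purity estimator on $i$ qubits has variance at most $4\cdot2^i\mathcal P/M+2\cdot16^i/(M-1)^2$~\cite{elbenPT,source}. Since $\mathcal P\ge2^{-i}$, the expected sum of the moduli of the relative errors is $O(N2^k/\sqrt M+N8^k/M)$. This step needs no independence between windows.

With $M$ as in Eq.~\eqref{eq:afcM}, Markov's inequality bounds that sum by $\delta/8$ with probability at least $0.9$. The logarithm of the estimate is then within $\delta/2$ of $\ln\mathcal P[1,N]$, which proves the claim.
\end{proof}

\section{Evaluation of the estimator}
\label{app:time}

\begin{thm}
Fix $n$. There are $\xi_*>0$ and a choice of $c_0$ in Theorem~\ref{th:main}, both depending only on $\Delta,\ell,\alpha,n$, such that the following holds in cases (i)--(iii) of Sec.~\ref{sec:time}. With probability at least $0.8$, an estimate of accuracy $2\delta$ is obtained with $\mathrm{poly}(N/\delta)$ arithmetic operations.
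\end{thm}

\begin{proof}
Write $\hat K=\sum_P\hat\kappa(P)t^P$, so that $e^{\hat K}=\prod_P(1+\hat\kappa(P)t^P)$. By Theorem~\ref{th:main}, it suffices to evaluate $\Mom_n(\hat\rho)$ to within $\delta\|\Lambda\rho\|_n^n$.

\emph{Case (i).} Order the strings by their leftmost site. To expand the product from left to right, one only needs to record the Pauli letters already placed on the next $m-1$ sites. Thus $V^\dagger\hat\rho V$ is a matrix-product operator of bond dimension at most $4^m$. Conjugation by $V$ multiplies the bond dimension by a constant, and $n$ copies can be contracted exactly in polynomial time.

\emph{Cases (ii) and (iii): decay of the estimate.} For $X\in\mathcal C$ we have $f|_X=z_1^{-1}|_X\,(z_2-z)|_X$. Given Eq.~\eqref{eq:good}, Markov's inequality therefore yields $\sum_{X\in\mathcal C}\wn{f|_X}^2\le c^mN/M$ with probability at least $0.99$. On this event, for every vertex $x$,
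\begin{equation}
\sum_{X\in\mathcal C,\ X\ni x}\big\|(\hat K-K)|_X\big\|_w\le c^m\sqrt{N/M}\le e^{-m/\xi_*},
\end{equation}
if $c_0$ is large enough in terms of $\xi_*$. Hence $\hat K$ satisfies Eq.~\eqref{eq:scc} with parameters $\alpha+1$ and $\xi_*$, and its single-site coefficients have modulus at most $2$.

\emph{Reduction to a strip.} Write $V=(V_A\otimes V_B)V_\partial$, where $V_\partial$ consists of the gates crossing the cut and all gates in their past. It acts on a set $S$, which is empty in case (ii) and a strip of width at most $2\ell$ in case (iii). The factor $V_A\otimes V_B$ does not affect $\Mom_n$. With $\hat\omega=V^\dagger\hat\rho V$,
\begin{equation}
\Mom_n(\hat\rho)=\Tr\Big[(V_\partial\hat\omega V_\partial^\dagger)^{\otimes n}\bigotimes_j\pi_j\Big].
\end{equation}
Here $\pi_j$ permutes the $n$ copies of qubit $j$. It is the cyclic shift on $A$. On $B$ it is the identity or the inverse shift, according to $\Lambda$.

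Contract $\hat\omega^{\otimes n}$ with the $\pi_j$ for $j\notin S$. The Pauli coefficients of the remaining operator define an element $\Omega$ of the complexified algebra $\Alg$ of $n$ copies of $S$. Then $\Mom_n(\hat\rho)=\mathcal L(\Omega)$, where the linear functional $\mathcal L$ is a matrix product of bounded bond dimension along the strip.

\emph{Polymer representation.} Let $\hat\sigma_j$ be the single-site marginals of $\hat\omega$. The operator $\hat\omega$ is a sum over families of disjoint strings with $|P|\ge2$. Each string contributes $\hat\kappa(P)P/2^{|P|}$, and each uncovered site contributes $\hat\sigma_j$. For each $P$, fix a connected set $X(P)\supseteq\supp P$ of size $\tau(P)$. Define $\Omega_Y$ like $\Omega$, keeping only the strings with $X(P)\subseteq Y$, and put $Z_Y=\Omega_Y\Omega_\emptyset^{-1}$.

Every term of $\Omega_Y$ is a product over sites. For $j\notin S$, the factor of $\Omega_\emptyset$ is either $1$ or $\Tr\hat\sigma_j^n$. The latter is at least $2^{1-n}$, because $\hat\sigma_j$ is a Hermitian $2\times2$ matrix of unit trace. For $j\in S$, dividing by the factor of $\Omega_\emptyset$ leaves $1$ or a single generator in each copy. Consequently $Z_Y$ is a polymer partition function on $Y$. Its polymers are the components of the union of the sets $X(P)$ over all copies, and each site of a polymer contributes a factor of norm at most a constant $C_1(n,\ell)$.

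The strings forming a polymer $\gamma$ satisfy $\sum_P\tau(P)\ge|\gamma|$. Hence
\begin{equation}
\wn{a_\gamma}\le\big(C_1e^{-1/\xi_*}\big)^{|\gamma|}\prod_{P:\,X(P)\subseteq\gamma}\big(1+|\hat\kappa(P)|e^{\tau(P)/\xi_*}\big)^n\le\big(C_1e^{n(\alpha+1)-1/\xi_*}\big)^{|\gamma|}.
\end{equation}
We choose $\xi_*$ so that the last base is at most $\eta_0/2$, with $\eta_0$ as in Lemma~\ref{lem:kp} for $D=\Delta$.

\emph{Truncation.} By inclusion--exclusion, the clusters with union $\gamma$ sum to
\begin{equation}
\psi_\gamma=\sum_{Y\subseteq\gamma}(-1)^{|\gamma\setminus Y|}\ln Z_Y .
\end{equation}
The constant term of $\Omega_Y$ is the trace of a power of a Hermitian operator. The constant terms of the $Z_Y$, and hence of the weights, are therefore real, which fixes the branch of the logarithm. Each $\psi_\gamma$ is computed by dense linear algebra in $e^{O(|\gamma|)}$ operations.

Let $m'=\lceil\log_2(8N/\delta)\rceil$ and $\Omega'=\Omega_\emptyset\exp\sum_{|\gamma|\le m'}\psi_\gamma$. The sum has polynomially many terms. By Lemma~\ref{lem:kp}, $\Omega'=e^{-h}\Omega$ with $\wn h\le N2^{-m'}\le\delta/8$.

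In case (ii), $h$ is a scalar, and $|\Mom_n(\hat\rho)|\le2\|\Lambda\rho\|_n^n$ by Theorem~\ref{th:main}(a). This gives the required accuracy.

In case (iii), multiplying $\Omega$ by a generator $t^P$ of copy $i$ amounts to replacing that copy of $\hat\rho$ by $t^P\cdot\hat\rho$. Equation~\eqref{eq:holder} and Theorem~\ref{th:main}(b) then give
\begin{equation}
|\mathcal L(\Omega')-\mathcal L(\Omega)|\le\big(e^{\wn h}-1\big)\,e^{n\|\hat K-K\|_w}\,\|\Lambda\rho\|_n^n\le\delta\,\|\Lambda\rho\|_n^n .
\end{equation}
Up to a scalar, $\Omega'$ is the exponential of a sum of strings that each span at most $m'$ positions along the strip. As in case (i), it is a matrix product of bond dimension $e^{O(m')}$. Therefore $\mathcal L(\Omega')$ can be computed in polynomial time.
\end{proof}

\end{document}
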